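\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\A{\mathbb A}
\def\OC{\mathcal O}\def\HC{\mathcal H}\def\SC{\mathcal S}
\def\LC{\mathcal L}\def\TC{\mathcal T}\def\DC{\mathcal D}
\newcommand{\hyp}[1]{\begin{center}\fbox{\parbox{0.85\textwidth}{#1}}\end{center}}

\title[The K3 surfaces of $G_{31}$]{The K3 surfaces of the reflection group $G_{31}$.\\ Periods and Picard numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonnaf\'e and Sarti attached a one-parameter family of K3 surfaces to the complex reflection group $G_{31}$. We show that its period map is an embedding into a line on a Hilbert modular surface for $\Q(\sqrt6)$, and we compute transcendental lattices. We then prove that the Picard number is $19$ for a dense set of parameters and is never $20$.
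\end{abstract}

\maketitle

\section{Introduction}

In~\cite{BS1}, Bonnaf\'e and Sarti obtain K3 surfaces as quotients of invariant surfaces of complex reflection groups of rank $4$. In~\cite{BS2} they examine the groups $G_{29}$, $G_{30}$ and $G_{31}$. The invariants of degree $20$ of $G_{31}$ give a family $(X_\lambda)_{\lambda\in\C^\times}$ of smooth K3 surfaces, denoted there by $\tilde X^{31}_\lambda$. By~\cite[Theorem~1.3]{BS2}, the Picard number of $X_\lambda$ is $18$ for generic $\lambda$ and $19$ for at least six values of $\lambda$. We answer three questions left open by that theorem:
\begin{itemize}
\item[(a)] How does $X_\lambda$ vary with $\lambda$? In~\cite{BS2} the family is expected, but not proved, to be non-isotrivial.
\item[(b)] What are the transcendental lattices of the generic member and of the six special ones?
\item[(c)] How often does the Picard number jump, and for which $\lambda$ does it reach $20$?
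\end{itemize}

The paper is organized as follows. In Section~\ref{s:family} we place $X_\lambda$ in a two-parameter family of elliptic surfaces. In Section~\ref{s:hilbert} we identify the base of that family with the surface $S=\Gamma\backslash\mathbb H^2$, where $\Gamma$ is generated by $\mathrm{PGL}_2^+(\Z[\sqrt6])$ and the exchange of the two factors. This settles (a) and (b):

\begin{theorem}\label{t:period}
The surface $S$ contains $\A^2\setminus\{0\}$ as an open subset, in such a way that the period point of $X_\lambda$ is
\begin{equation}\label{e:ab}
(a,b)=\Bigl(\frac{3(1-\lambda)}{64\lambda},\ \frac{3(2+7\lambda)}{16\lambda}\Bigr).
\end{equation}
So the period map embeds $\C^\times$ in the line $b=8a+27/16$, and the family is not isotrivial. If $X_\lambda$ has Picard number $18$, its transcendental lattice is
$$T=U(6)\oplus\langle 12,-2\rangle.$$
The transcendental lattices of the six special members are given in Table~\ref{tab:T}.
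\end{theorem}

Non-isotriviality alone could also be deduced from the jump at $\lambda=-8/17$ found in~\cite{BS2}, but for question (c) we need the explicit period map. Section~\ref{s:five} describes the reduction of $S$ modulo $5$, and Section~\ref{s:picard} proves the main result:

\begin{theorem}\label{t:main}
For every $\lambda\in\C^\times$, the Picard number of $X_\lambda$ is $18$ or $19$. The values of $\lambda$ for which it is $19$ are algebraic numbers, and they are dense in $\C$.
\end{theorem}

By contrast, the surfaces attached to $G_{29}$ and $G_{30}$ do reach Picard number $20$ \cite{BaS,BS2}. In \S\ref{ss:compl} we also show that at most two of the $X_\lambda$ have complex multiplication. We do not decide whether these two exist.

Once Theorem~\ref{t:period} is known, the finiteness of the set of $\lambda$ with Picard number $20$ follows from the Andr\'e--Oort conjecture for Hilbert modular surfaces. This was proved by Edixhoven~\cite{Ed} under GRH and by Daw and Yafaev~\cite{DY} in general, and Binyamini and Masser~\cite{BM} have announced an effective version. These results do not exhibit the finite set. Theorem~\ref{t:main} says that it is empty.

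Several of our methods are borrowed. Computing Hilbert modular surfaces through elliptic K3 surfaces is the method of Elkies and Kumar~\cite{EK}. Symmetric Hilbert modular surfaces go back to Hirzebruch~\cite{Hi}, and we claim no novelty for the rationality of $S$. Controlling special points by lifting modulo $p^2$ is an idea of Raynaud~\cite{Ra} and Buium~\cite{Bu}, used for CM points by Buium and Poonen~\cite{BP}. Serre--Tate coordinates were applied to Andr\'e--Oort questions by Moonen~\cite{Mo}. Two features of our line make these methods conclusive: modulo $5$ it has no supersingular point, and the obstruction modulo $25$ is a polynomial of degree $7$ all of whose roots can be located geometrically.

\medskip
\noindent{\bf Hypothesis and notation.}
The Picard number and transcendental lattice of a K3 surface $Y$ are written $\rho(Y)$ and $T_Y$. Root lattices are negative definite, $U$ is the hyperbolic plane, and $\langle n_1,\dots,n_r\rangle$ is a diagonal lattice. We refer to~\cite{SS} for elliptic surfaces and to~\cite{vdG} for Hilbert modular surfaces. Polynomial identities stated without proof can be checked by expansion.

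\section{A two-parameter family of elliptic K3 surfaces}\label{s:family}

\subsection{Equations}
Let $P$ be the toric surface with homogeneous coordinates $m,e,\beta,\gamma$ of bidegrees $(1,1)$, $(1,0)$, $(0,2)$, $(0,3)$, subject to $(m,e)\ne0$ and $(\beta,\gamma)\neq0$. It is a weighted blow-up of $\mathbb P(1,2,3)$. Its canonical class is $(-2,-6)$. The class $(1,2)$ is ample, and its square is $1/2$ because
$$(0,1)^2=(1,0)\cdot(1,1)=0,\qquad (1,0)\cdot(0,1)=1/6.$$
We call $\infty$ the point $m=\gamma=0$, and we set $\alpha=e\gamma-m\beta$. On the open set $me\ne0$ we normalize $m=e=1$ and write $a,b,c$ for $\alpha,\beta,\gamma$. Thus $c=a+b$, and this open set is $\A^2\setminus\{0\}$. Put
\begin{align*}
p&=2(3\alpha+4m\beta)u+8m^2\gamma-18e\alpha\beta,\\
q&=u^2-3e\beta u+12m\alpha-4m^2\beta,\\
f&=x^3-(2mp+uq)x^2-\bigl(eup^2+(6e\alpha-2mu)pq+4m\alpha q^2\bigr)x\\
&\qquad+2e^2\alpha p^3+e(u^2+8m\alpha)p^2q+4\alpha(eu+2m^2)pq^2+4e\alpha^2q^3.
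\end{align*}
Then $f$ is homogeneous when $u$ and $x$ have bidegrees $(1,2)$ and $(3,6)$.

The formula has a simple origin. If $e=1$ and $\alpha\ne0$, set
$$u=w^2-2mw+2\alpha/w.$$
Then $(1,w,2\alpha/w)$ is a basis of $\C[w^{\pm1}]$ over $\C[u]$, and $f$ is the characteristic polynomial of $pw+2\alpha q/w$. If also $m=1$, this element differs by a linear polynomial in $u$ from
$$Z=4c(2w^3-3w^2)-12ab\Bigl(2w+\frac a{w^2}\Bigr)+8a^2\Bigl(\frac3w+\frac a{w^3}\Bigr),$$
which satisfies
\begin{equation}\label{e:dZ}
dZ=12\bigl(cw-ab/w+a^2/w^2\bigr)\,du.
\end{equation}
On $\A^2\setminus\{0\}$ the discriminant of $f$ is $256\,\Delta_3^3\Delta_2^2$, where
\begin{align*}
\Delta_3&=u^3+u^2+18au+16a-27a^2,\\
\Delta_2&=c(u-3b)^3+3b^2(u-3b)^2-24bc(u-3b)-64b^3-16c^2.
\end{align*}
Indeed, the discriminant of $w$ over $\C[u]$ is $4\Delta_3$, and the norm of $p+qw$ is
$$p^3+2p^2q-upq^2-2aq^3=-8\Delta_3\Delta_2.$$

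\begin{lemma}\label{l:K3}
At each point of $P\setminus\{\infty\}$, the equation $y^2=f$ is the minimal Weierstrass equation of an elliptic K3 surface $Y$. If its discriminant has degree $18-n$, the fiber at $u=\infty$ has type $\mathrm I_n^*$.
\end{lemma}

\begin{proof}
The coefficients of $x^2$, $x$, $1$ have degrees $3$, $\le4$, $\le6$ in $u$, so Tate's algorithm gives the fiber at infinity. It remains to see that the discriminant is non-zero, and that there is no $u_0\in\C$ at which all differences of roots of $f$ vanish to order $\ge2$.

If $e\alpha\ne0$, then $f$ is irreducible since $q\neq0$. As $\C[w^{\pm1}]$ is normal, such a $u_0$ would make $(u-u_0)^2$ divide $p$ and $q$. Then $p=0$, which forces $m\ne0$ and $(a,b)=(-4/27,1/9)$. But there $q$ has simple roots.

If $\alpha=0$ and $e\ne0$, then $m\ne0$, $p=8b(u+1)$ and $f=(x-uq)(x^2-2px-up^2)$. The second factor has discriminant $256b^2(u+1)^3$, which is not a square and has degree $<4$.

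If $e=0$, take $m=1$. Then $f=(x-2p)(x^2-uqx+4\beta q^2)$. The second factor has discriminant $q^3$. The resultant of the two factors is
$$-16(\gamma u^3+3\beta^2u^2-24\beta\gamma u-64\beta^3-16\gamma^2),$$
which is non-zero of degree $<4$.
\end{proof}

\begin{pro}\label{p:ident}
The surface $X_\lambda$ is isomorphic to the surface $Y$ at the point~\eqref{e:ab}.
\end{pro}

\begin{proof}
By~\cite[\S6.1]{BS2}, $X_\lambda$ is birational to $y^2=r_\lambda(z_1,1,z_4)$ for an explicit quintic $r_\lambda$. With $h=1/\lambda$, the polynomial $\lambda^{-10}r_\lambda(\lambda^2\xi,1,\lambda^2\tau)$ reads
\begin{align*}
&-108(\tau+4h+4)\xi^3+\tau^3(\tau-h^2)^2\\
&+\bigl(\tau^3+222\tau^2+(216h^2+3420h+4125)\tau\bigr)\xi^2\\
&+(864h^3+10800h^2+22500h+12500)\xi^2\\
&-\bigl(2\tau^4+(2h^2+24h+150)\tau^3+(500h-210h^2)\tau^2\bigr)\xi\\
&-\bigl((108h^4-900h^3)\tau+432h^5\bigr)\xi .
\end{align*}
Put $\nu=h-1=64a/3$. This polynomial vanishes identically for
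$$\tau=\frac{(v-1)(v^2-7v-6\nu)}v,\qquad \xi=\frac{(v-1)^3(v+\nu)^2}{v^2(v-3)}.$$
Substituting $v=4w$ gives $\tau=16u+7-6\nu$ and
$$(\tau+4h+4)\xi=\tfrac{1024}{27}Z+256u^2+16(\nu^2-6\nu+2)u-2\nu^3+30\nu^2+58\nu+5.$$
So for $\nu\ne0$ an affine change of the variable $\xi$ over $\C(u)$ turns the cubic into $f$ times a square. The resulting identity persists at $\nu=0$.
\end{proof}

The fibration given by $u$ is the one called $\tilde\varphi_\lambda^{d_6}$ in~\cite{BS2}.

\subsection{Singular fibers}
Table~\ref{tab:mirrors} lists six irreducible curves on $P$. The first four are the closures of the given curves of $\A^2\setminus\{0\}$.

\begin{table}[ht]
$$\begin{array}{|c|c|c|c|}\hline
\text{curve}&\text{class}&\text{new fiber}&R\subset R'\\ \hline
a=0&(1,3)&\mathrm I_6&2A_2\subset A_5\\
27a+4=0&(3,3)&\mathrm{IV}^*&2A_2+A_1\subset E_6\\
c=0&(0,3)&\mathrm I_5^*&D_7+A_1\subset D_9\\
c^2=b^3&(0,6)&\mathrm I_1^*&A_2+2A_1\subset D_5\\
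m=0&(1,1)&\mathrm I_0^*&3A_1\subset D_4\\
e=0&(1,0)&\mathrm I_6^*&D_7+A_2\subset D_{10}\\ \hline
\end{array}$$
\caption{Six confluences of singular fibers}\label{tab:mirrors}
\end{table}

\begin{pro}\label{p:fibers}
The general surface $Y$ has singular fibers $\mathrm I_3^*+3\,\mathrm I_3+3\,\mathrm I_2$, and its trivial lattice $M=U\oplus D_7\oplus3A_2\oplus3A_1$ is primitive in $H^2(Y,\Z)$. At a general point of each curve of Table~\ref{tab:mirrors}, fibers with total root lattice $R$ merge into one fiber with root lattice $R'$.
\end{pro}

\begin{proof}
For $b=0$ we have $\Delta_2=a(u^3-16a)$, so $\Delta_3\Delta_2$ is square-free in general. The curve $f=0$ is singular above each root, and by~\eqref{e:dZ} it has a cusp above each root of $\Delta_3$. This gives the general fibers. A section of order $2$ would have height at least $4-1-3/2>0$, and one of odd order would have height at least $4-2>0$. So there is no torsion, and $M$ is primitive.

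We turn to the six curves. Note that the fiber is additive wherever $p=q=0$.
\begin{itemize}
\item On $a=0$, we have $\Delta_3=u^2(u+1)$, $\Delta_2(0)\ne0$ and $f|_{u=0}=x^2(x-16b)$.
\item On $27a+4=0$, the value $u=-4/3$ is a double root of $\Delta_3$, a simple root of $\Delta_2$, and a root of $p$ and $q$. There is a single value of $w$ above it.
\item At $(b,c)=(s^2,-s^3)$, the value $u=3s^2+4s$ is a simple root of $\Delta_3$, a double root of $\Delta_2$, and a root of $p$ and $q$.
\item On $m=0$, with $e=1$, the homogenized $\Delta_2$ and $\Delta_3$ are $\gamma(u-3\beta)^3$ and $u^3-27\gamma^2$. Both $p$ and $q$ vanish at $u=3\beta$.
\item On $c=0$ and $e=0$, the discriminant has degree $13$ and $12$ respectively.
\end{itemize}
Kodaira's classification now gives the table.
\end{proof}

\subsection{Transcendental lattices}
Let $[r]$ be the cyclic discriminant form with a generator of square $r\in\Q/2\Z$, and let $\mathsf u$ be the discriminant form of $U(2)$.

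\begin{table}[ht]
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|}\hline
\lambda&\text{fiber root lattice}&\text{discriminant form}&T_{X_\lambda}\\ \hline
\rho=18&D_7+3A_2+3A_1&[\frac74]+3[\frac12]+3[\frac23]&U(6)\oplus\langle12,-2\rangle\\
-\frac8{17}&D_7+A_4+2A_2+2A_1&[\frac74]+2[\frac12]+2[\frac23]+[\frac45]&\langle12,30,-2\rangle\\
-\frac8{25},-\frac12&D_7+D_5+2A_2+A_1&[\frac74]+[\frac54]+[\frac12]+2[\frac23]&\langle12,12,-2\rangle\\
-\frac{81}{175}&D_7+E_6+A_2+2A_1&[\frac74]+2[\frac12]+[\frac23]+[\frac43]&\langle6,12,-2\rangle\\
-\frac13&D_9+3A_2+2A_1&[\frac14]+2[\frac12]+3[\frac23]&\langle6,12,-6\rangle\\
1&D_7+A_5+A_2+3A_1&[\frac14]+\mathsf u+[\frac23]+[\frac43]&U(6)\oplus\langle4\rangle\\ \hline
\end{array}$$
\caption{Transcendental lattices and their discriminant forms}\label{tab:T}
\end{table}

\begin{pro}\label{p:T}
The orthogonal complement of $M$ is isometric to $T$, and the transcendental lattices are as in Table~\ref{tab:T}.
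\end{pro}

\begin{proof}
For the six special values, the fibers are given by~\cite[Table~4]{BS2}. By the same table, the Mordell--Weil group is trivial, except that it is $\Z/2\Z$ for $\lambda=1$. This gives the third column for $\lambda\ne1$.

For $\lambda=1$, let $g,g_0,g_1,g_2,g_3$ generate the $2$-parts $[\frac74],[\frac32],[\frac12],[\frac12],[\frac12]$ coming from $D_7$, $A_5$ and $3A_1$. By the height formula, the torsion section has class $t=2g+g_0+g_1+g_2+g_3$. The elements $g+g_1$, $g_0+g_2$, $g_0+g_3$ exhibit $t^\perp/t$ as $[\frac14]+\mathsf u$.

The lattices of the last column have the listed forms, in view of the isometries
\begin{gather*}
[\tfrac i2]+[\tfrac j4]\simeq[-\tfrac i2]+[\tfrac{j+2i}4]\quad(i,j\text{ odd}),\qquad 2[\tfrac23]\simeq2[\tfrac43],\\
[\tfrac14]+[\tfrac34]\simeq[\tfrac54]+[\tfrac74],\qquad \mathsf u+[-\tfrac12]\simeq[\tfrac12]+2[-\tfrac12].
\end{gather*}
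So they lie in the right genus~\cite{Ni}. After dividing the form by $2$, each is integral and indefinite, of rank $\ge3$ and with $|\det|<128$. Hence each is alone in its genus~\cite[Chapter~15, Corollary~22]{CS}.
\end{proof}

\section{The Hilbert modular surface}\label{s:hilbert}

\hyp{{\bf Notation.} {\it We set $\OC=\Z[\sqrt6]$. We write $\bar S$ for the Baily--Borel compactification of $S$, and $\LC$ for the ample $\Q$-line bundle of modular forms of weight $2$ on $\bar S$.}}

The fundamental unit $5+2\sqrt6$ is totally positive, so $\mathrm{PSL}_2(\OC)$ has index $4$ in $\Gamma$. A non-trivial element of $\Gamma$ which fixes a curve pointwise must exchange the two factors and have order $2$. We call it a \emph{reflection}, and we call the image of the curve in $S$ a \emph{mirror}.

\subsection{The period map}

\begin{lemma}\label{l:group}
The quotient of the period domain of $T$ by $\mathrm O(T)$ is $S$.
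\end{lemma}

\begin{proof}
The even sublattice of $T(\frac12)$ is $T'=U(3)\oplus\langle6,-4\rangle$, and $T(\frac12)$ is the only integral overlattice of index $2$ of $T'$. Dualizing $T'$ at the prime $3$ and multiplying the form by $3$ gives $L=U\oplus\langle2,-12\rangle$. This step is also reversible, so $\mathrm O(T)=\mathrm O(L)$.

Now $L$ is the lattice of Hermitian $2\times2$ matrices over $\OC$ with the form $-2\det$. The matrices $\left(\begin{smallmatrix}z_1z_2&z_1\\z_2&1\end{smallmatrix}\right)$ identify $\mathbb H^2$ with a component of its period domain, and this gives $\Gamma\subset\mathrm O^+(L)/\{\pm1\}$. Equality holds because $\mathrm{PGL}_2^+(\OC)$ is the Hurwitz--Maass extension of $\mathrm{PSL}_2(\OC)$, which is a maximal discrete subgroup of $\mathrm{PGL}_2^+(\mathbb R)^2$ \cite[\S I.4]{vdG}.
\end{proof}

\begin{theorem}\label{t:S}
The period map $P\setminus\{\infty\}\to S$ extends to an isomorphism $P\simeq\bar S$, under which $\LC$ has class $(1,2)$. The mirrors are exactly the curves of Table~\ref{tab:mirrors}.
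\end{theorem}

\begin{proof}
The period map is holomorphic by Lemma~\ref{l:K3} and simultaneous resolution, and it is algebraic by Borel's extension theorem.

For general $(a,b)$, the elliptic fibration determines $(a,b)$. Indeed, the triple cover $y=0$ of the base gives $w$ up to a scalar and $u$ up to an affine map, hence it gives $a$. The function $x$ is known up to a scalar and up to $\C[u]$, which gives $q$ and hence $b$. A K3 surface has only countably many elliptic fibrations, so the period map is dominant by the Torelli theorem.

The form $du\wedge dx/y$ generates $H^{2,0}(Y)$, and its square has bidegree $(-1,-2)$. So $\LC$ pulls back to $\OC_P(1,2)$ on $P\setminus\{\infty\}$. Let $\pi:P'\to P$ be a normal modification above $\infty$ on which the period map becomes a morphism $\varpi:P'\to\bar S$. Then $\varpi^*\LC=\pi^*\OC_P(1,2)+E$, with $E$ exceptional for $\pi$. Siegel's volume formula~\cite[\S IV.1]{vdG} gives $\LC^2=\frac14\cdot4\zeta_{\Q(\sqrt6)}(-1)=\frac12$. Hence
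$$\tfrac12\deg\varpi=\tfrac12+E^2.$$
Since $E^2<0$ unless $E=0$, we get $\deg\varpi=1$ and $E=0$. Both bundles being ample, $\pi$ and $\varpi$ contract the same curves. So $P\simeq\bar S$, and $\infty$ is the cusp.

In each row of Table~\ref{tab:mirrors}, $R$ is primitive of corank one in $R'$, so it arises by deleting a node of the Dynkin diagram. In each case this node is fixed by $-w_0$, where $w_0$ is the longest element of the Weyl group of $R'$. Thus $w_0$ preserves $M$ and acts on $T$ as the reflection in a vector $v\in R'\cap R^\perp$. The period is orthogonal to $v$, so the six curves are mirrors.

Finally, the sum $B$ of all mirrors satisfies $K_P+\frac12B=\LC$, so it has class $(6,16)$. This is already the sum of the six classes.
\end{proof}

Theorem~\ref{t:period} follows from Propositions~\ref{p:ident} and~\ref{p:T} and Theorem~\ref{t:S}.

\subsection{Four special points}\label{ss:special}
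A point of $S$ also defines an abelian surface $A$ with real multiplication by $\OC$, and the Hodge groups of $A$ and $Y$ are isogenous. We call the point a \emph{CM point} if they are tori. If $\rho(Y)=20$, they are one-dimensional tori split by $\Q(\sqrt{-\det T_Y})$. In that case $A$ is isogenous to the square of an elliptic curve with complex multiplication by this field.

\begin{lemma}\label{l:points}
In the coordinates $(a,b)$:
\begin{itemize}
\item[(a)] The points $(0,1)$ and $(-\frac4{27},\frac4{27})$ have stabilizer $(\Z/2\Z)^2$ in $\Gamma$. They have $\rho=20$, with fields $\Q(\sqrt{-3})$ and $\Q(\sqrt{-2})$ respectively.
\item[(b)] The stabilizer of $o=(-\frac4{27},\frac49)$ is dihedral of order $8$.
\item[(c)] The point $o'=(-12,-4)$ has $\rho=20$.
\end{itemize}
\end{lemma}

\begin{proof}
At a smooth point of $S$, the stabilizer is the local orbifold fundamental group. At each point of (a), exactly two mirrors meet, and they are transversal. At $o$, two smooth mirrors are simply tangent, since $c^2-b^3=-(b-\frac49)^2(b-\frac19)$ when $a=-\frac4{27}$. This gives the stabilizers.

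In (a), the two reflections commute, so their vectors $v,v'$ are orthogonal and $\det T_Y\equiv864\,v^2v'^2$ modulo squares. Moreover $-v^2\equiv|\det R'/\det R|$, which is $6,6,2,3$ modulo squares in the first four rows of Table~\ref{tab:mirrors}. So $\det T_Y\equiv3$ and $2$ respectively.

At $o'$ we have $\Delta_3=(u^2+21u+204)(u-20)$ and $\Delta_2=-16(u^2+21u+204)(u+12)$. The fibers are $\mathrm I_3^*+2\,\mathrm I_5+\mathrm I_3+\mathrm I_2$, so the trivial lattice has rank $20$.
\end{proof}

\section{Reduction modulo $5$}\label{s:five}

\hyp{{\bf Notation.} {\it From now on, $k=\bar{\mathbb F}_5$, $W$ is its ring of Witt vectors, $\sigma$ is the Frobenius of $W$, and $K=W[1/5]$. We fix an isomorphism $\bar K\simeq\C$.}}

\subsection{The integral model}\label{ss:model}
Let $\HC$ be the Hilbert--Blumenthal moduli scheme over $W$ with full level $4$ structure whose complex points are $\Gamma(4)\backslash\mathbb H^2$. It is smooth, with geometrically irreducible fibers~\cite{Rap}. It has a normal projective compactification $\bar\HC$, with boundary finite over $W$, on which the Hodge bundle is ample~\cite{Ch}.

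The group $G=\Gamma/\Gamma(4)$ acts on $\HC$ by changing the level structure, scaling the polarization by a unit, and conjugating the action of $\OC$. Set $\SC=\HC/G$ and $\bar\SC=\bar\HC/G$. Abelian varieties with complex multiplication have potentially good reduction, so CM points reduce into $\SC(k)$.

The order of $G$ is $3$ times a power of $2$, hence prime to $5$. So the stabilizer $G_0$ of a point $x_0\in\HC(k)$ acts linearly in suitable formal coordinates over $W$. This has three consequences.
\begin{itemize}
\item[(L1)] The origin of these coordinates is a $W$-point with stabilizer $G_0$. Any lift of $x_0$ which is an isolated fixed point of its own stabilizer equals this origin.
\item[(L2)] Fixed loci are smooth over $W$. Each mirror contains CM points, so it has non-empty reduction and is defined over $K$.
\item[(L3)] The reductions of distinct mirrors have no common component. Indeed, two reflections in $\mathrm{GL}_2(k)$ with the same fixed line have unipotent product.
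\end{itemize}

\begin{pro}\label{p:model}
The isomorphism of Theorem~\ref{t:S} comes from an isomorphism $P_W\simeq\bar\SC$.
\end{pro}

\begin{proof}
The functions $a$, $27a+4$, $c$ and $c^2-b^3=c^2-(c-a)^3$ have divisors supported on mirrors. By (L2), each element of $\mathrm{Gal}(\bar K/K)$ multiplies them by constants. The relations between the four functions force these constants to be $1$. So $a$ and $c$ are defined over $K$.

Let $\mathrm{val}$ be the valuation of $K(a,c)$ defined by the special fiber of $\SC$. By (L2) and (L3), a non-constant function of valuation $0$ with divisor supported on mirrors has non-constant reduction. If $\mathrm{val}(a)>0$, the function $27a+4$ would violate this. If $\mathrm{val}(a)<0$, the function $(27a+4)/a$ would. So $\mathrm{val}(a)=0$, and then $\mathrm{val}(27a+4)=0$. The functions $(c^2-b^3)/a^3$ and $(c^2-b^3)/c^3$ show in the same way that $\mathrm{val}(c)=0$.

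Now apply (L1) to the point $27a+4=c=0$ of Lemma~\ref{l:points}(a). At its reduction, $27a+4$ and $c$ are, up to units, the squares of two formal coordinates on $\HC$. So the reductions of $a$ and $c$ are algebraically independent over $k$, and $\mathrm{val}$ is the Gauss valuation.

Thus the normal projective schemes $P_W$ and $\bar\SC$ are isomorphic in codimension one. Their ample classes $(1,2)$ and $\LC$ correspond, because the special fibers are irreducible and principal. Hence both are the $\mathrm{Proj}$ of the same graded ring.
\end{proof}

\subsection{The non-ordinary locus}
The prime $5$ splits in $\OC$. So $A[5^\infty]$ is a product of two $5$-divisible groups of dimension $1$ and height $2$. By the Serre--Tate theorem, the completion of $\HC$ at a $k$-point is the product $\DC_1\times\DC_2$ of their deformation spaces. Their Hasse invariants $h_1,h_2$ therefore cut out two smooth transversal divisors, which meet at the supersingular points. The product $h_1h_2$ is a modular form of weight $4$.

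\begin{pro}\label{p:hasse}
Over $\A^2_k\setminus\{0\}$, the divisor of $h_1h_2$ is the pull-back of the divisor of
$$H=b^2-b+a.$$
\end{pro}

\begin{proof}
A reflection exchanges the two $5$-divisible groups, so its fixed points are ordinary or supersingular. Hence $\HC_k\to\SC_k$ is unramified at the generic points of $h_1h_2=0$. This divisor is thus the pull-back of a curve of class $(2,4)$ on $P_k$.

The monomials of bidegree $(2,4)$ are $e^2\beta^2$, $m^2\beta$ and $em\gamma$, so the equation of the curve is a combination of $b^2$, $b$ and $c$. As $5$ is inert in $\Q(\sqrt{-3})$ and $\Q(\sqrt{-2})$, it vanishes at the reductions $(b,c)=(1,1)$ and $(2,0)$ of the points of Lemma~\ref{l:points}(a). So it is proportional to $b^2-2b+c=H$.
\end{proof}

\subsection{The Frobenius lift}
The canonical Frobenius lift $\Phi$ on the ordinary locus of $\HC$ is recalled in Appendix~\ref{app}. It commutes with $G$, so it descends to $\SC$. For a function $\varphi$, set
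$$\delta\varphi=\bigl(\Phi(\varphi)-\varphi^5\bigr)/5\ \bmod 5.$$
The map $\varphi\mapsto\delta\varphi/\varphi^5$ turns products into sums. Also, for $i,j,l\in\Z_5$,
\begin{equation}\label{e:add}
\delta(ia+jb+l)=i\,\delta a+j\,\delta b+(\text{a polynomial of degree}\le5),
\end{equation}
where the polynomial involves only $a$ if $j=0$.

\begin{pro}\label{p:degree}
Both $H\delta a$ and $H\delta b$ are polynomials in $a,b$ of degree $\le7$.
\end{pro}

\begin{proof}
By Lemma~\ref{l:pole} and Proposition~\ref{p:hasse} they are regular on $\A^2_k\setminus\{0\}$, so they are polynomials.

At a general point of the reduction of a mirror, a local equation of the mirror pulls back to $z^2$, where $z$ is a coordinate negated by the reflection. Then $\Phi(z)$ is negated too, so $\Phi(z)=z^5+5z\psi$ for some $\psi$, and $\Phi(z^2)\equiv z^{10}+10z^6\psi\pmod{25}$. Therefore:
\begin{itemize}
\item[$(*)$] If $\varphi$ is locally a unit times a power of the equation of a mirror, then $\delta\varphi/\varphi^5$ has a pole of order $\le2$ along that mirror.
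\end{itemize}

Give $a$ weight $3$ and $b$ weight $2$, so that the weight of a polynomial is its pole order along $m=0$. By $(*)$ along $m=0$, the weight of $H\delta a$ is at most $4+15+2=21$, and the weight of $H\delta b$ is at most $4+10+2=16$.

Next apply $(*)$ to $a$ and to $27a+4$ along their zero loci. With~\eqref{e:add} and the Chinese remainder theorem, we find $\theta\in k[a]$ of degree $\le5$ such that $a^3(a+2)^3$ divides $H(\delta a-\theta)$. The quotient has weight $\le3$, hence degree $\le1$. So $\deg H\delta a\le7$.

The only monomial of weight $\le16$ and degree $>7$ is $b^8$. If it occurred in $H\delta b$, then by~\eqref{e:add} it would be the only monomial of top degree in $H\delta c$. This is impossible, because $c$ divides $H\delta c$ by $(*)$.
\end{proof}

\section{Picard numbers}\label{s:picard}

\hyp{{\bf Notation.} {\it Let $\Lambda\subset\A^2_W\setminus\{0\}$ be the line with equation $\ell=b-8a-27/16$ and coordinate $a$. On its ordinary locus write $\Phi(\ell)|_\Lambda=5g$. A bar denotes reduction modulo $5$, so that $\bar g=\delta\ell|_\Lambda$.}}

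\subsection{The line modulo $5$}
On $\Lambda$ we have
\begin{equation}\label{e:meet}
c=9\bigl(a+\tfrac3{16}\bigr),\qquad c^2-b^3=-512\bigl(a+\tfrac9{64}\bigr)^2\bigl(a+\tfrac{99}{512}\bigr),
\end{equation}
and $H=2-a^2$ modulo $5$. So $\Lambda$ meets the mirrors only at the rational points
$$a=0,\quad-\tfrac3{16},\quad-\tfrac9{64},\quad-\tfrac4{27},\quad-\tfrac{99}{512},$$
which reduce to $0,2,-1,-2,-2$.

For $a_0\in\Lambda(k)=k$, let $G_0$ be the stabilizer of a point of $\HC(k)$ above $a_0$. By (L1), it is the stabilizer of a smooth point of $S$, so it is generated by reflections. It is therefore trivial for $a_0\notin\{0,2,-1,-2\}$, and of order $2$ for $a_0\in\{0,2,-1\}$.

The points $o$ and $o'$ of Lemma~\ref{l:points} both reduce to $a_0=-2$. By (L1), the group $G_0$ is dihedral of order $8$ there, and $o$ is the canonical lift. Neither point lies on $\Lambda$:
\begin{equation}\label{e:values}
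\ell(o)=-25/432,\qquad\ell(o')=5\cdot17^2/16.
\end{equation}

\begin{lemma}\label{l:ordinary}
Every CM point of $\Lambda(\bar K)$ reduces into $\Lambda(k)$, and $\Lambda(k)$ contains no supersingular point. In particular, a point of $\Lambda(\bar K)$ with $\rho=20$ has ordinary reduction.
\end{lemma}

\begin{proof}
If $|a|>1$, then $|a|=|b|=|c|$. The point $(m,e,\beta,\gamma)=(b^{-1/2},1,1,cb^{-3/2})$ then reduces to the cusp, so it is not a CM point.

At the two non-ordinary points $a_0^2=2$, the group $G_0$ is trivial and the curve $H=0$ is smooth. So exactly one of $h_1,h_2$ vanishes there. The last assertion follows from \S\ref{ss:special}, because the square of an elliptic curve is either ordinary or supersingular.
\end{proof}

\subsection{The obstruction modulo $25$}
At an ordinary point $a_0$, the completion of $\SC$ is $\TC/G_0$, where $\TC$ is the Serre--Tate torus. We look closely at two such points.

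\begin{lemma}\label{l:minus1}
At $a_0=-1$, the inverse image of $\Lambda$ in $\TC$ consists of two smooth branches exchanged by $G_0$. One of them has an equation $\ell_1$ with the following property. If $\Phi(\ell_1)=5g_1$ on that branch, then
$$\bar g=\varepsilon^5(a+1)^5\,\bar g_1$$
for some unit $\varepsilon$.
\end{lemma}

\begin{proof}
The cover $\TC\to\TC/G_0$ is given by $z^2=c^2-b^3$. By~\eqref{e:meet}, there is a coordinate $y$ of $W[[a+\frac9{64}]]$ with $c^2-b^3=y^2$ on $\Lambda$. Hence
$$(z-y)(z+y)=c^2-b^3-y^2=\eta\,\ell.$$
Here $\eta$ is a unit, because the curve $c^2=b^3$ is smooth modulo $5$ at this point. Take $\ell_1=z-y$. Apply $\Phi$, restrict to $z=y$ and divide by $5$. This gives $(2\bar y)^5\bar g_1=\bar\eta^5\bar g$.
\end{proof}

\begin{lemma}\label{l:minus2}
At $a_0=-2$, the function $\bar g$ vanishes to order exactly $2$, and no point of $\TC[5]$ maps into $\Lambda$.
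\end{lemma}

\begin{proof}
The dihedral group of order $8$ has only one faithful representation on $\Z_5^2$. So $\TC$ has a basis of characters $t_1,t_2$ on which $G_0$ acts by permutations and inversions. Put $y_i=t_i+t_i^{-1}-2$. Then
$$s_1=y_1+y_2,\qquad s_2=y_1y_2$$
are coordinates on $\TC/G_0$, centered at $o$. The two mirrors are $s_2=0$ and $s_1^2=4s_2$. Modulo $5$, the line $\Lambda$ is transversal to $27a+4=0$, hence to the common tangent $s_2=0$. So, up to a unit, $\ell$ equals
$$s_1-\psi_0-\psi_1s_2-\psi_2s_2^2-\cdots\qquad(\psi_i\in W).$$
By~\eqref{e:values}, $\psi_0\equiv0\pmod{25}$.

Up to $G_0$, the points of order $5$ are $(\zeta,1)$, $(\zeta,\zeta)$ and $(\zeta,\zeta^2)$, with $\zeta$ a primitive fifth root of unity. The first two kinds map to points of the mirrors which are not $K$-rational, so these images are not on $\Lambda$. The third kind maps to $(s_1,s_2)=(-5,5)$. The image of a point of higher order has at least five conjugates over $K$, since $5\nmid|G_0|$.

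Now $o'\ne o$ is a $K$-rational CM point, hence the image of a torsion point. It must therefore be the point $(s_1,s_2)=(-5,5)$. As $o$ and $o'$ are not on $\Lambda$, the second assertion follows. Moreover $\ell(o')\not\equiv0\pmod{25}$ by~\eqref{e:values}, so $1+\psi_1$ is a unit.

From $\Phi(t_i)=t_i^5$ we get
$$\Phi(y_i)=y_i(y_i^2+5y_i+5)^2\equiv y_i^5+10y_i^4+10y_i^3\pmod{25}.$$
Work on $\Lambda$ modulo $(25,s_2^3)$. Then $\Phi(s_2)\equiv0$, and Newton's formulas give
$$y_1^5+y_2^5\equiv0,\qquad y_1^4+y_2^4\equiv2s_2^2,\qquad y_1^3+y_2^3\equiv-3\psi_1s_2^2.$$
So $\Phi(\ell)$ is a unit times $\Phi(s_1)\equiv20(1+\psi_1)s_2^2$. This proves the first assertion.
\end{proof}

\begin{cor}\label{c:g}
There is $\kappa\in k^\times$ such that
$$\bar g=\kappa\,\frac{(a+1)^5(a+2)^2}{2-a^2}.\qquad\text{In particular,}\qquad\frac{d\bar g}{\bar g}=\frac{4(a+1)\,da}{(a+2)(2-a^2)}.$$
\end{cor}

\begin{proof}
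By Proposition~\ref{p:degree} and~\eqref{e:add}, $(2-a^2)\bar g$ is a polynomial of degree $\le7$. By Lemmas~\ref{l:minus1} and~\ref{l:minus2}, it is non-zero and divisible by $(a+1)^5(a+2)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

\begin{pro}\label{p:noCM}
No CM point of $\Lambda(\bar K)$ has ordinary reduction.
\end{pro}

\begin{proof}
Such a point, with reduction $a_0$, would be the image of a point of $\TC$ of order $5^n$. We use Lemma~\ref{l:torsion} and its notation $d$, together with Corollary~\ref{c:g}.
\begin{itemize}
\item Suppose $a_0\ne-1,-2$. Then $|G_0|\le2$, $\bar g(a_0)\ne0$ and $d=1$. This excludes every $n$.
\item Suppose $a_0=-1$. We may assume that the torsion point lies on the branch $\ell_1=0$ of Lemma~\ref{l:minus1}, and we apply Lemma~\ref{l:torsion} to this branch with the trivial group. The function $\bar g_1$ is a unit, and $d\bar g_1/\bar g_1=d\bar g/\bar g$ has a simple zero. So $d=2$, which excludes every $n$.
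\item Suppose $a_0=-2$. Then $d=2$, so $n\le1$. This contradicts Lemma~\ref{l:minus2}.\qedhere
\end{itemize}
\end{proof}

Lemma~\ref{l:ordinary} and Proposition~\ref{p:noCM} show that $\rho(X_\lambda)\ne20$ for all $\lambda\in\C^\times$. Since $M$ has rank $18$, we get $\rho(X_\lambda)\in\{18,19\}$.

The generic value is $18$ by~\cite{BS2}. In a non-trivial family of K3 surfaces over a disc, the Picard number jumps on a countable dense set~\cite[Theorem~1.1]{Og}. By Theorem~\ref{t:period}, the set of $\lambda$ with $\rho(X_\lambda)=19$ is therefore countable and dense. It is stable under $\mathrm{Aut}(\C)$, so it consists of algebraic numbers. This proves Theorem~\ref{t:main}.\qed

\subsection{Complements}\label{ss:compl}

\begin{remark}
By Theorem~\ref{t:main}, one extra divisor class is enough to determine $\rho(X_\lambda)$. For example, when $b=0$ the surface $Y$ has the section $(x,y)=(36a^2-4au,\,8a\Delta_3)$. The line $\Lambda$ meets $b=0$ at $\lambda=-2/7$. There the singular fibers are the general ones, so this section has infinite order. Hence $\rho(X_{-2/7})=19$. This value is not among the six of~\cite{BS2}.
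\end{remark}

\begin{pro}
There are at most two values of $\lambda$ for which $X_\lambda$ has complex multiplication.
\end{pro}

\begin{proof}
A CM point $x$ of $\Lambda$ reduces to one of the two points $a_0^2=2$. Say $h_1\ne0$ and $h_2=0$ there, so that $\DC_1$ is a formal torus. The completion of $\Lambda$ maps isomorphically to $\DC_2$, because $H|_\Lambda$ has a simple zero. Since $\bar g$ has a pole, Lemma~\ref{l:pole} shows that $d\ell$ is non-zero on the tangent line of $\DC_2$. So the completion of $\Lambda$ also maps isomorphically to $\DC_1$.

The image of $x$ in $\DC_2$ has extra endomorphisms, so it is a quasi-canonical lift. By Gross~\cite{Gr}, its degree over $K$ is $1$, $2\cdot5^s$ or $6\cdot5^s$ for some $s\geq0$. The image of $x$ in $\DC_1$ is a torsion point. It is either the origin or has degree divisible by $4$. So it is the origin, and $x$ is determined by $a_0$.
\end{proof}

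\appendix
\section{Frobenius lifts and torsion points}\label{app}

We collect the facts on Serre--Tate theory used above; see~\cite{Ka,Mo}. The scheme $\HC$ is defined over $\Z_5$. On the $5$-adic completion of its ordinary locus, the map $A\mapsto A/A[5]^\circ$ lifts the absolute Frobenius. We denote by $\Phi$ its $\sigma$-linear extension to $W$.

The completion of $\HC$ at an ordinary $k$-point is a two-dimensional formal torus $\TC$. The stabilizer $G_0$ acts on it by group automorphisms, $\Phi(t)=t^5$ for every character $t$, and CM points are torsion points.

The first lemma is a version of a classical fact about modular curves, due to Deligne and Dwork.

\begin{lemma}\label{l:pole}
Let $\phi$ be any Frobenius lift modulo $25$ on an open subset of $\HC$. Write $(\Phi-\phi)/5=\xi_1+\xi_2$, where $\xi_i$ lies in the Frobenius pull-back of the tangent line to $\DC_i$. Then $h_i\xi_i$ is regular. In particular, $h_1h_2\,\delta\varphi$ is regular wherever $\varphi$ is.
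\end{lemma}

\begin{proof}
Decompose $H^1_{\mathrm{dR}}=V_1\oplus V_2$ under the action of $\OC$, with Hodge lines $\omega_i\subset V_i$. The crystalline Frobenius sends $\phi^*\omega_i$ into $5V_i$. Dividing by $5$ gives, modulo $5$, a regular map $\epsilon_i(\phi):\mathrm{Fr}^*\omega_i\to V_i/\omega_i$. The Taylor formula for the Gauss--Manin connection gives
$$\epsilon_i(\Phi)=\epsilon_i(\phi)+h_i\cdot(\mathrm{Fr}^*\mathrm{KS}_i)(\xi_i),$$
where $\mathrm{KS}_i$ is the Kodaira--Spencer isomorphism of $\DC_i$. For $\Phi$, the crystalline Frobenius is induced by an isogeny, so it respects the Hodge filtration. Hence $\epsilon_i(\Phi)=0$.
\end{proof}

\begin{lemma}\label{l:torsion}
Let $G_0$ be a finite $2$-group of automorphisms of $\TC$ with smooth quotient. Let $C\subset\TC/G_0$ be a formal curve, smooth over $W$, with equation $\ell$. Write $\Phi(\ell)|_C=5g$, and let $d$ be the order of vanishing of $\bar g-\bar g(0)$. Suppose that a point of $\TC$ of order $5^n$ maps into $C$.
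\begin{itemize}
\item[(a)] If $n=0$, then $\bar g(0)=0$.
\item[(b)] If $n=1$, then $d\ge4/|G_0|$.
\item[(c)] If $n\ge2$, then $d\ge5$.
\end{itemize}
\end{lemma}

\begin{proof}
View $\ell$ as a function on $\TC$, so that $\Phi(\ell)(t)=\ell^\sigma(t^5)$. If $\ell(1)=0$, then $\Phi(\ell)(1)=0$, which gives (a).

Let $t$ be the given point, of order $5^n>1$. The points $t^j$ with $j\in(\Z/5^n\Z)^\times$ and $j\equiv1\pmod{5^{n-1}}$ are conjugate to $t$ over $K$, so they map into $C$. They have the same fifth power, so $g$ takes the same value at their images. There are at least $4/|G_0|$ distinct images if $n=1$. There are five if $n\ge2$, because $5\nmid|G_0|$. By Weierstrass preparation, $g$ takes each value at most $d$ times on $C$.
\end{proof}

\end{document}
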